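\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calC}{\mathcal{C}_+}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\cn}{cn}

\title{Exactly solvable nonlinear stochastic heat equations\\ with multiplicative noise}
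\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of the \emph{stochastic heat equation} (SHE)
\[
 \frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+uF(\log u)+u\dot W
\]
with space-time white noise $\dot W$. For $F$ bounded with bounded derivatives, we
determine when the equation on a torus preserves a Brownian Gibbs measure for $\log u$.
This happens exactly when the Gibbs potential is a travelling wave of the
Korteweg--de Vries equation and $F$ is given by an explicit expression in it. Solitons
yield explicit invariant probability measures on the real line. For example, with drift
$u^2/(1+u)^3$ there is a stationary solution that is a diffusion process in $x$ and
satisfies $\P(u(t,x)\le z)=z/(1+z)$. On a torus the same equations die out, and we find
the rate of decay and the mean delay before it in closed form. More generally, every
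solution of the KP-II equation that is bounded with bounded derivatives gives an SHE whose
law can be written down at all times.
\end{abstract}

\section{Introduction}

This paper concerns positive solutions of the stochastic heat equation (SHE)
\begin{equation}\label{E:SHE}
 \frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,
\end{equation}
where $\dot W$ is space-time white noise and $x$ ranges over the torus $\T=\R/L\mathbb Z$
or over $\R$. With $G$ the heat kernel of the domain, a solution is an adapted random field
satisfying, in the sense of Walsh~\cite{Walsh},
\begin{equation}\label{E:mild}
\begin{aligned}
 u(t,x)=(G_t*u_0)(x)&+\int_0^t\!\!\int G_{t-s}(x-x')\,b(u(s,x'))\,\ud x'\ud s\\
 &+\int_0^t\!\!\int G_{t-s}(x-x')\,\sigma(u(s,x'))\,W(\ud s,\ud x').
\end{aligned}
\end{equation}

If $b(0)=\sigma(0)=0$, then zero is an equilibrium, and a basic question is whether the
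solution can reach it. Mueller~\cite{Mueller} showed that it cannot when $b=0$ and
$\sigma(z)=z$. Han, Kim and Yi~\cite{HKY} allowed $\sigma(z)$ of order $z|\log z|^{A_2}$
with $A_2<1/4$. Chen, Huang and Tao~\cite{CHT} added a drift of order $z|\log z|^{A_1}$
with $A_1<1$, which may be negative or oscillating. They point out that a positive drift
ought to keep the solution away from zero, and leave its effect aside. These results
concern bounded time intervals. They do not say how close to zero the solution lives, or
how long a drift can hold it back.

Over long times the noise pushes the solution towards zero. For $b=0$ and $\sigma(z)=z$,
the exponential rate of decay is $\frac1{24}$ on the line~\cite{ACQ} and
$\frac1{24}+\frac1{2L}$ on the torus~\cite{BD,GK}. Khoshnevisan, Kim, Mueller and
Shiu~\cite{KKMS} studied the competition with a reaction term on the torus. Confirming a
prediction of~\cite{ZTPS}, they proved that a nontrivial invariant measure exists for weak
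noise and does not exist for strong noise. For invariant measures on unbounded domains,
see, for example, \cite{CE,SZZ}. In the variable $\log u$, the same competition is that
between a KPZ interface and a wall, studied in physics as nonequilibrium
wetting~\cite{HLMP}. None of the rigorous results just quoted gives a formula for the
invariant measure.

We know of two situations in which \eqref{E:SHE} has an explicit invariant measure. If
$\sigma$ is constant, the equation is a reversible gradient system, and it preserves
Wiener measure weighted by a potential; see Funaki~\cite{Funaki}. If $b$ and $\sigma$ are
both linear, then $\log u$ solves the KPZ equation, and Brownian motion is invariant up to
an additive constant; see Bertini and Giacomin~\cite{BG}, Funaki and Quastel~\cite{FQ}, and
Gu and Quastel~\cite{GQ}. With multiplicative noise and a nonlinear drift, both structures
are lost.

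\bigskip

We show that there is a third situation. Take
\begin{equation}\label{E:Coeff}
 \sigma(z)=z\qquad\text{and}\qquad b(z)=zF(\log z).
\end{equation}
Our main result, Theorem~\ref{T:Main}, states that the equation on $\T$ preserves the
Gibbs measure
\[
 \exp\Big(-\int_\T\big[\tfrac12h'(x)^2+U(h(x))\big]\ud x\Big)\,\ud h,\qquad h=\log u,
\]
if and only if, for some constant $c$,
\begin{equation}\label{E:KdV}
 F=c+\tfrac1{24}-\tfrac12(U+U')\qquad\text{and}\qquad U'''=12UU'-24cU'.
\end{equation}
The second condition is the travelling wave equation of the Korteweg--de Vries (KdV)
equation. Its soliton $U_a(y)=-a^2\sech^2(ay)$, $a>0$, corresponds to
\begin{equation}\label{E:Fa}
 F_a(y)=\frac{1-4a^2}{24}+\frac{a^2}2\sech^2(ay)\big(1-2a\tanh(ay)\big).
\end{equation}
For this drift, the equation on $\R$ has a stationary solution whose logarithm is, as a
function of $x$, a stationary diffusion with drift $-a\tanh(ah)$. The choice $a=\frac12$
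gives
\[
 \frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+\frac{u^2}{(1+u)^3}+u\dot W,
 \qquad\text{with $\frac{u(t,x)}{1+u(t,x)}$ uniform on $(0,1)$.}
\]
To our knowledge, these are the first explicit invariant measures for \eqref{E:SHE} with a
nonlinear drift and multiplicative noise.

For these drifts the two questions above have exact answers. On the line, the stationary
solution satisfies $\P(u\le z)\sim z^{2a}$ as $z\to0$, and it persists although zero is
linearly stable. On every torus the solution tends to zero. The mean time by which the
nonlinear part of the drift delays its descent from a high level is exactly
\begin{equation}\label{E:Delay}
 \frac{6L}{a^2L+3}\,\sqrt{2\pi L}\;e^{a^2L/2}\erf\big(a\sqrt{L/2}\big);
\end{equation}
see Theorem~\ref{T:Extinction}. The periodic solutions of \eqref{E:KdV} give drifts for
which $b(z)/z$ oscillates as $z\to0$, and we obtain their Lyapunov exponents as well.

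The proof rests on one observation. Multiplying the Gibbs measure by
$\exp(-\int\phi u\,\ud x)$ changes its potential from $U$ to $U+\phi(x)e^h$. The generator
of the SHE, applied to this exponential, equals the vector field of the
Kadomtsev--Petviashvili (KP-II) equation evaluated at the new potential. That vector field
has mean zero under the corresponding Gibbs measure, up to a boundary term, because the
Feynman--Kac operator of the measure is the Lax operator of KP-II, found by
Dryuma~\cite{Dryuma} and by Zakharov and Shabat~\cite{ZS}. The argument needs no
renormalization, and it applies to every bounded smooth solution of KP-II; see
Theorem~\ref{T:KP}. The cancellation is a continuous counterpart of the matrix product
ansatz~\cite{DEHP}. Lax equations for spatially Markov solutions of deterministic
conservation laws appear in Menon and Srinivasan~\cite{MS}. Quastel and Remenik~\cite{QR}
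found KP-II in the distribution functions of KPZ models. Here it plays a different role,
as the equation for the Gibbs potential.

Our results have two limits. The noise coefficient is linear, so we do not enlarge the
class of coefficients for which \cite{CHT} proves positivity. We also do not prove that the
invariant measure on the line is unique or attracting.

Section~\ref{S:Prelim} defines the Gibbs measures and shows that it is enough to check the
forward equation on exponential test functions. Section~\ref{S:Main} contains
Theorem~\ref{T:Main} and its proof. Section~\ref{S:Ext} treats time-dependent drifts and
the long-time behavior on the torus. Two standard facts are proved in
Appendix~\ref{S:App}.

\paragraph{Notation}
We write $p_t$ for the heat kernel on $\R$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$
for the inner product and norm of $L^2(\T)$, and $\mu(\Phi)=\int\Phi\,\ud\mu$. The state
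space is $\calC=C(\T;(0,\infty))$. For $f\in\calC$ put
\[
 M(f)=\langle1,f\rangle,\qquad w=M\wedge M^{-1},\qquad e_\phi(f)=e^{-\langle\phi,f\rangle}.
\]
The class $\calD$ of test functions consists of the differences $e_\phi-e_\psi$ with
$\phi,\psi$ smooth and strictly positive. Each $\Phi\in\calD$ satisfies $|\Phi|\le Cw$.
A function is \emph{admissible} if it is smooth and bounded and all its derivatives are
bounded. The constant $C$ may change from line to line.

\section{Preliminary estimates}\label{S:Prelim}

From now on the coefficients are those of \eqref{E:Coeff}. In this section the domain is
$\T$, and $F=F(t,x,y)$ is admissible and may depend on time and space. Then $b$ is globally
Lipschitz in $z$, so there is a unique solution. We denote its transition operators by
$P_{s,t}$, or by $P_{t-s}$ if $F$ does not depend on time.

Let $\calZ_t$ be the random solution operator of the linear equation ($F=0$), let
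$\calZ_t(x,x')$ be its kernel, and put $Q_t\Phi(f)=\E\,\Phi(\calZ_tf)$. We use the
following known facts. The kernel is continuous and strictly positive, and its law is
unchanged when $x$ and $x'$ are exchanged. For all $t>0$ and $q\in\R$,
\begin{equation}\label{E:Moments}
 \E\sup_{x,x'}\calZ_t(x,x')^q<\infty\qquad\text{and}\qquad
 \E\sup_{s\le t,\,x}\big(\calZ_s1(x)\big)^q<\infty.
\end{equation}
For the first bound see \cite[Section 4]{GK}. For the second with $q<0$, see \cite{MN}, or
the tail bound in Step 1-1 of the proof of \cite[Theorem 3.1]{CHT}. Finally, solutions
with the same noise are ordered if their drifts and initial data are
ordered~\cite{Kot,Shiga}. In particular, the solution started from $f$ satisfies
\begin{equation}\label{E:Compare}
 e^{-t\|F\|_\infty}\calZ_tf\le u(t)\le e^{t\|F\|_\infty}\calZ_tf .
\end{equation}

The process $M(\calZ_tf)$ is a positive martingale, and $M(\calZ_Tf)/M(f)$ lies between
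$L\inf\calZ_T$ and $L\sup\calZ_T$. So Doob's inequality, \eqref{E:Moments} and
\eqref{E:Compare} give
\begin{equation}\label{E:Mass}
 \sup_{f\in\calC}\E_f\sup_{t\le T}\Big(\frac{M(u(t))}{M(f)}\Big)^q<\infty
 \qquad\text{for all $T>0$ and $q\in\R$.}
\end{equation}
Hence $P_{0,t}w\le Cw$ and $Q_tw^2\le Cw^2$ for $t\le T$.

By It\^o's formula, the generator acts on exponentials by
\begin{equation}\label{E:Gen}
 \calL_te_\phi(f)=e_\phi(f)\int_\T\Big[\tfrac12\phi^2f^2-\tfrac12\phi''f-\phi\,b(t,x,f)\Big]\ud x .
\end{equation}

\begin{definition}
Let $\beta$ be a Brownian bridge from $0$ to $0$ on $[0,L]$, and let $U(x,y)$ be admissible
on $\T\times\R$. The \emph{Gibbs measure} $\nu_U$ on $\calC$ is given by
\[
 \nu_U(\Phi)=p_L(0)\int_\R\E\Big[\Phi(e^{y+\beta})
 \exp\Big(-\int_0^LU(x,y+\beta(x))\,\ud x\Big)\Big]\ud y .
\]
\end{definition}

The measure $\nu_0$ is Brownian loop measure, which is invariant under rotations of $\T$.
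Under $\nu_0$, the variable $\log M$ has distribution $p_L(0)\,\ud y$ and is independent of
$f/M$. Each $\nu_U$ has a bounded positive density with respect to $\nu_0$. It is therefore
infinite, but
\begin{equation}\label{E:Theta}
 \nu_U(\Theta)<\infty,\qquad\text{where }\Theta(f)=w(f)\big(1+\|f\|_2^2/M(f)^2\big).
\end{equation}
Note that $|\calL_te_\phi|\le C\Theta$ when $\phi$ is smooth and strictly positive.

\begin{lemma}\label{L:Determine}
Let $\mu$ be a $\sigma$-finite measure on $\calC$ and $g$ a measurable function. If
$\Phi g\in L^1(\mu)$ and $\mu(\Phi g)=0$ for all $\Phi\in\calD$, then $g=0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Since $e_\phi(e_1-e_2)=e_{\phi+1}-e_{\phi+2}\in\calD$, the finite signed measure
$(e_1-e_2)g\,\mu$ has zero Laplace functional. So it vanishes, and $e_1-e_2>0$.
\end{proof}

The next lemma is a formula of Bismut--Elworthy--Li type~\cite{EL}.

\begin{lemma}\label{L:Bismut}
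For $f\in\calC$, $k\in C(\T)$, $r>0$ and bounded measurable $\Phi$,
\[
 \frac{\ud}{\ud\epsilon}Q_r\Phi(f+\epsilon kf)\Big|_{\epsilon=0}=\E[\Phi(\calZ_rf)N],
 \qquad N=\frac1r\int_0^r\!\!\int_\T\frac{\calZ_s(kf)}{\calZ_sf}\,W(\ud s,\ud x),
\]
and $\E N^2\le\|k\|_\infty^2L/r$. Consequently, for $f,\tilde f\in\calC$,
\begin{equation}\label{E:TV}
 |Q_r\Phi(f)-Q_r\Phi(\tilde f)|\le2\sqrt{L/r}\,\|\Phi\|_\infty\|\log f-\log\tilde f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
By positivity, $|\calZ_s(kf)|\le\|k\|_\infty\calZ_sf$, which gives the bound on $N$. For
small $\epsilon$ put $v(s)=\calZ_sf+\epsilon(1-s/r)\calZ_s(kf)$. This process starts from
$f+\epsilon kf$ and ends at $\calZ_rf$. It solves the linear equation with $\dot W$
replaced by $\dot W-\epsilon\vartheta$, where $\vartheta=\calZ_s(kf)/(rv)$ is bounded. By
Girsanov's theorem,
\[
 Q_r\Phi(f+\epsilon kf)=\E\Big[\Phi(\calZ_rf)
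 \exp\Big(\epsilon\iint\vartheta\,\ud W-\tfrac{\epsilon^2}2\iint\vartheta^2\Big)\Big].
\]
Differentiating at $\epsilon=0$ proves the formula. Integrating it along the segment from
$f$ to $\tilde f$ gives \eqref{E:TV}.
\end{proof}

We can now show that the forward equation on $\calD$ determines the law. The proof uses
the self-duality of the linear equation with a mollified dual, in the spirit of
Mytnik~\cite{Mytnik}.

\begin{proposition}\label{P:Forward}
Let $U(t,x,y)$ be admissible on $[0,T]\times\T\times\R$, and put $\mu_t=\nu_{U(t)}$. If
$\frac{\ud}{\ud t}\mu_t(\Phi)=\mu_t(\calL_t\Phi)$ for all $\Phi\in\calD$ and $t\le T$, then
$\mu_t=\mu_0P_{0,t}$ for all $t\le T$.
\end{proposition}

\begin{proof}
Write $b_s(f)=b(s,\cdot,f)$ and define
\[
 K_{s,r}\Phi(f)=\frac{\ud}{\ud\epsilon}Q_r\Phi(f+\epsilon b_s(f))\Big|_{\epsilon=0}.
\]
By Lemma~\ref{L:Bismut} and \eqref{E:Mass}, $K_{s,r}$ is a signed kernel whose total
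variation satisfies
\begin{equation}\label{E:Kbound}
 |K_{s,r}|w\le Cr^{-1/2}(Q_rw^2)^{1/2}\le Cr^{-1/2}w .
\end{equation}
Put $\phi_r=\calZ_r\phi$. The symmetry in law of the kernel gives
\[
 Q_re_\phi(f)=\E\,e_{\phi_r}(f),\qquad
 K_{s,r}e_\phi(f)=-\E\big[\langle\phi_r,b_s(f)\rangle e_{\phi_r}(f)\big].
\]

Let $\lambda_s$ denote either $\mu_s$ or the law at time $s$ of the solution started from a
fixed point of $\calC$. In both cases $\frac{\ud}{\ud s}\lambda_s(\Phi)=\lambda_s(\calL_s\Phi)$
on $\calD$, and $\sup_{s\le T}\lambda_s(\Theta)<\infty$. We claim that
\begin{equation}\label{E:Duhamel}
 \lambda_t(\Phi)=\lambda_0(Q_t\Phi)+\int_0^t\lambda_s(K_{s,t-s}\Phi)\,\ud s,\qquad\Phi\in\calD .
\end{equation}
Let $\Phi=e_\phi-e_\psi$, and let a superscript $\epsilon$ denote convolution with
$G_\epsilon$. For fixed $f$, It\^o's formula gives
\[
 \frac{\ud}{\ud r}\E\,e_{\phi_r^\epsilon}(f)=\E\Big[e_{\phi^\epsilon_r}(f)
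 \Big(-\tfrac12\langle(\phi_r^\epsilon)'',f\rangle+\tfrac12\langle\phi_r^2,(f^\epsilon)^2\rangle\Big)\Big].
\]
Combine this with \eqref{E:Gen}. The terms with second derivatives cancel, and
\[
 \frac{\ud}{\ud s}\,\E\,\lambda_s\big(e_{\phi^\epsilon_{t-s}}-e_{\psi^\epsilon_{t-s}}\big)
 =\E\,\lambda_s\big(A^\epsilon_s(\phi_{t-s})-A^\epsilon_s(\psi_{t-s})\big),
\]
where
\[
 A_s^\epsilon(\chi)(f)=e_{\chi^\epsilon}(f)\Big(-\langle\chi^\epsilon,b_s(f)\rangle
 +\tfrac12\langle(\chi^\epsilon)^2,f^2\rangle-\tfrac12\langle\chi^2,(f^\epsilon)^2\rangle\Big).
\]
Uniformly in $\epsilon$, the quantities $|A_s^\epsilon(\chi)|$ and
$|e_{\chi^\epsilon}-e_1|$ are bounded by $\Theta$ times a polynomial in $\sup\chi$ and
$1/\inf\chi$. By \eqref{E:Moments} we may integrate in $s$ and let $\epsilon\to0$. The last
two terms of $A_s^\epsilon$ cancel in the limit, and \eqref{E:Duhamel} follows.

Integrate the second case of \eqref{E:Duhamel} over the starting point with respect to
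$\mu_0$. This is allowed by \eqref{E:Kbound} and $P_{0,s}w\le Cw$. Subtracting the result
from the first case and using Lemma~\ref{L:Determine}, we find that
$\delta_t=\mu_t-\mu_0P_{0,t}$ satisfies $\delta_t=\int_0^t\delta_sK_{s,t-s}\,\ud s$. The
function $n(t)=\sup_{s\le t}|\delta_s|(w)$ is finite, and \eqref{E:Kbound} gives
$n(t)\le C\int_0^t(t-s)^{-1/2}n(s)\,\ud s$. Hence $n=0$.
\end{proof}

\section{Main result}\label{S:Main}

A measure $\nu$ is called \emph{invariant} if $\nu P_t=\nu$ for all $t\ge0$.

\begin{theorem}\label{T:Main}
(1) Let $L>0$, and let $U$ and $F$ be admissible functions on $\R$. The Gibbs measure
$\nu_U$ is invariant for
\begin{equation}\label{E:SHEF}
 \frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+uF(\log u)+u\dot W
\end{equation}
on $\T$ if and only if \eqref{E:KdV} holds for some $c\in\R$.

\noindent(2) Let $a>0$, and let $F=F_a$ be given by \eqref{E:Fa}. Let $(h(x))_{x\in\R}$ be
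the stationary solution of
\begin{equation}\label{E:Diffusion}
 \ud h(x)=-a\tanh(ah(x))\,\ud x+\ud B(x),
\end{equation}
where $B$ is a Brownian motion. Then the law $\pi_a$ of $e^h$ is invariant for
\eqref{E:SHEF} on $\R$. In particular, if $u_0$ has law $\pi_a$ and is independent of $W$,
then
\begin{equation}\label{E:OnePoint}
 \P(u(t,x)\le z)=\frac{z^{2a}}{1+z^{2a}}\qquad\text{for all $t\ge0$, $x\in\R$ and $z>0$.}
\end{equation}
\end{theorem}

\begin{remark}\label{R:List}
The solutions of \eqref{E:KdV} can be listed. Adding a constant $k$ to $U$ and $k/2$ to $c$
changes neither $F$ nor the equation. Two integrations give
$(U')^2=4U^3-24cU^2+k_1U+k_2$. So, up to additive constants and translations in $y$, the
bounded nonconstant solutions are
\begin{equation}\label{E:Cnoidal}
 U(y)=-ma^2\cn^2(ay\,|\,m),\qquad c=\frac{(1-2m)a^2}6,\qquad a>0,\quad0<m\le1,
\end{equation}
where $\cn$ is the Jacobi elliptic function. For $m=1$ this is the soliton $U_a$, and for
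$m<1$ it is periodic. Constant $U$ gives the linear equation, for which part (1) is
known~\cite{FQ}.
\end{remark}

\begin{remark}
Noise of any strength is covered, since $u(\lambda^4t,\lambda^2x)$ solves \eqref{E:SHE}
with drift $\lambda^4b$ and $\sigma(z)=\lambda z$. The theorem also gives bounds for drifts
that are not solvable. If $b$ is Lipschitz and $b(z)\ge zF_a(\log z)$, then by comparison
the solution on $\R$ with $\sigma(z)=z$ and initial law $\pi_a$ satisfies
$\P(u(t,x)\le z)\le z^{2a}$ for all $t$ and $x$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Step 1 establishes a conservation law. Steps 2 and 3 prove the two directions of part (1),
and Step 4 proves part (2).

\bigskip\noindent\textbf{Step 1.~}
For later use, we allow the admissible function $U=U(x,y)$ to depend on $x\in\T$. Fix
$c\in\R$ and a smooth function $S^0$ on $\T\times\R$ with $S^0_y=U$. If $U$ does not depend
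on $x$, we take $S^0$ independent of $x$. Let $\phi$ be either zero, or smooth and strictly
positive, and set
\[
 V=U+\phi(x)e^y,\qquad S=S^0+\phi(x)e^y,\qquad
 \calK[V]=\big(\tfrac12V-c\big)V_y-\tfrac1{24}V_{yyy}-\tfrac12S_{xx}.
\]
Expanding, with $z=e^y$ and $F_{U,c}=c+\frac1{24}-\frac12(U+U_y)$, we get
\begin{equation}\label{E:Key}
 \calK[V]=\calK[U]+\tfrac12\phi^2z^2-\tfrac12\phi''z-\phi\,zF_{U,c}.
\end{equation}
The last three terms form the integrand in \eqref{E:Gen} for $F=F_{U,c}$.

Consider the Feynman--Kac kernel of paths that go once around the torus, from height
$y-\eta/2$ at $x$ to height $y+\eta/2$ at $x+L$:
\[
 \kappa(x,y,\eta)=p_L(\eta)\,\E\exp\Big(-\int_0^LV\big(x+s,\;y+(\tfrac sL-\tfrac12)\eta+\beta(s)\big)\ud s\Big).
\]
It is periodic in $x$. Put $\rho_i(x,y)=\partial_\eta^i\kappa(x,y,0)$. By the rotation
invariance of $\nu_0$, for $g\ge0$,
\begin{equation}\label{E:Density}
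 \int_\T\int_\R g(x,y)\rho_0(x,y)\,\ud y\,\ud x=\nu_U\Big(e_\phi\int_\T g(x,\log f(x))\,\ud x\Big).
\end{equation}

We need the behavior of $\rho_i$ at $y=\pm\infty$ when $\phi>0$. Let $X$ be the
contribution of $\phi e^y$ to the integral in the exponent. Every derivative of $X$ in
$(x,y,\eta)$ is bounded by $CX$. So every derivative of the exponential is bounded by
$C(1+X)^ne^{-X}$ for some $n$, and differs by at most $CX$ from its value for $\phi=0$. For
$|\eta|\le1$ we have $C^{-1}e^{y-\|\beta\|_\infty}\le X\le Ce^{y+\|\beta\|_\infty}$.
Therefore $\kappa$ is smooth, and the following hold uniformly in $x$.
\begin{enumerate}
\item[(i)] As $y\to+\infty$, each $\rho_i$ is $O(e^{-Ny})$ for every $N$.
\item[(ii)] As $y\to-\infty$, each $\rho_i$ is bounded, and it differs by $O(e^y)$ from its
value for $\phi=0$.
\end{enumerate}

Add the forward Kolmogorov equation at the end of the path to the backward equation at its
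start. In the variables $(y,\eta)$ this gives
\[
 \partial_x\kappa=\partial_y\partial_\eta\kappa-\big[V(x,y+\tfrac\eta2)-V(x,y-\tfrac\eta2)\big]\kappa .
\]
The bracket equals $V_y\eta+\frac1{24}V_{yyy}\eta^3+O(\eta^5)$. Differentiating zero, one
and three times at $\eta=0$, we obtain
\begin{equation}\label{E:Hierarchy}
\begin{gathered}
 \partial_x\rho_0=\partial_y\rho_1,\qquad\partial_x\rho_1=\partial_y\rho_2-V_y\rho_0,\\
 \partial_x\rho_3=\partial_y\rho_4-3V_y\rho_2-\tfrac14V_{yyy}\rho_0 .
\end{gathered}
\end{equation}
Define
\begin{equation}\label{E:IJ}
 I=(\tfrac12V-c)\rho_1+\tfrac12S_x\rho_0-\tfrac16\rho_3,\qquad
 J=(\tfrac12V-c)\rho_2+\tfrac12S_x\rho_1-\tfrac16\rho_4 .
\end{equation}
By \eqref{E:Hierarchy} and $S_{xy}=V_x$,
\begin{align*}
 \partial_xI&=\tfrac12V_x\rho_1+(\tfrac12V-c)(\partial_y\rho_2-V_y\rho_0)
   +\tfrac12S_{xx}\rho_0+\tfrac12S_x\partial_y\rho_1\\
   &\qquad-\tfrac16\partial_y\rho_4+\tfrac12V_y\rho_2+\tfrac1{24}V_{yyy}\rho_0,\\
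 \partial_yJ&=\tfrac12V_x\rho_1+(\tfrac12V-c)\partial_y\rho_2+\tfrac12S_x\partial_y\rho_1
   -\tfrac16\partial_y\rho_4+\tfrac12V_y\rho_2 .
\end{align*}
Subtracting gives the conservation law
\begin{equation}\label{E:Conservation}
 \calK[V]\,\rho_0=\partial_yJ-\partial_xI .
\end{equation}

\bigskip\noindent\textbf{Step 2.~}
Write $\calL^{U,c}$ for the generator \eqref{E:Gen} with $F=F_{U,c}$, and $J^\phi$ to show
the dependence of $J$ on $\phi$. For $\phi>0$, integrate \eqref{E:Conservation} over
$\T\times(-R,\infty)$. By periodicity and (i),
\begin{equation}\label{E:Integrated}
 \int_\T\int_{-R}^\infty\calK[V]\rho_0\,\ud y\,\ud x=-\int_\T J^\phi(x,-R)\,\ud x .
\end{equation}
The functions $S^0_x$ and $S^0_{xx}$ grow at most linearly in $y$. So (ii) gives
$J^\phi(x,-R)-J^0(x,-R)=O(Re^{-R})$. Subtract the identities \eqref{E:Integrated} for
$\phi$ and $\psi$, and let $R\to\infty$. By \eqref{E:Key} and \eqref{E:Density},
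\begin{equation}\label{E:Static}
 \nu_U\big(\calL^{U,c}\Phi\big)=-\nu_U\Big(\Phi\int_\T\calK[U](x,\log f(x))\,\ud x\Big)
 \qquad\text{for all }\Phi\in\calD .
\end{equation}

From here on $U$ does not depend on $x$. Then \eqref{E:KdV} says exactly that $F=F_{U,c}$
and $\calK[U]=0$. In that case $\nu_U(\calL\Phi)=0$ on $\calD$, and
Proposition~\ref{P:Forward} shows that $\nu_U$ is invariant.

We record one more consequence of \eqref{E:KdV}. By \eqref{E:Conservation}, $J^0$ is a
constant. With $j=LJ^0$, identity \eqref{E:Integrated} yields $\nu_U(\calL e_1)=-j$.
Dynkin's formula and invariance then give
\begin{equation}\label{E:Flux}
 \nu_U(P_te_1-e_1)=-jt .
\end{equation}
Thus $j$ is the net upward flux of $\nu_U$. For $U=0$ we have $\kappa=p_L(\eta)$, and so
\begin{equation}\label{E:FreeFlux}
 j=p_L(0)\Big(c-\frac1{2L}\Big).
\end{equation}

\bigskip\noindent\textbf{Step 3.~}
Suppose conversely that $\nu=\nu_U$ is invariant for some admissible $F$. By Dynkin's
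formula and \eqref{E:Theta}, $\nu(\calL\Phi)=0$ on $\calD$. Put $D=F-F_{U,0}$ and
$d(z)=zD(\log z)$, and let $\partial_d$ denote the derivative at $f$ in the direction
$d(f)$. Then $\calL=\calL^{U,0}+\partial_d$, and \eqref{E:Static} with $c=0$ gives
\begin{equation}\label{E:Div}
 \nu(\partial_d\Psi)=\nu(\Psi\mathcal R)\qquad\text{for }\Psi\in\calD,
\end{equation}
where $\mathcal R(f)=\int_\T\calK[U](\log f)\,\ud x$ is bounded. We show that $D$ is
constant by testing \eqref{E:Div} against the quadratic variation of $f$.

Fix $\Phi=e_\phi-e_\psi\in\calD$ and a smooth function $\chi$. For small $\lambda$, apply
\eqref{E:Div} to $e_{\phi+\lambda\chi}-e_{\psi+\lambda\chi}$, and differentiate twice at
$\lambda=0$. This shows that \eqref{E:Div} holds for $\Psi=\Phi\langle\chi,f\rangle^2$. Let
$\chi$ approximate $\delta_x$ or $\delta_{x+\epsilon}-\delta_x$, and integrate over $x$.
Then \eqref{E:Div} holds for $\Psi=\Phi\Gamma_\epsilon$, where
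\[
 \Gamma_\epsilon(f)=\frac1\epsilon\int_\T\big(f(x+\epsilon)-f(x)\big)^2\ud x-\int_\T f^2\,\ud x .
\]
That is,
\begin{equation}\label{E:QV}
 \nu(\Phi\,\partial_d\Gamma_\epsilon)=\nu\big(\Gamma_\epsilon(\Phi\mathcal R-\partial_d\Phi)\big).
\end{equation}

Under $\nu$, the quadratic variation of $f$ is $f^2\,\ud x$. Hence, as $\epsilon\to0$, we
have $\Gamma_\epsilon\to0$ and
\begin{align*}
 \partial_d\Gamma_\epsilon
 &=\frac2\epsilon\int_\T\big(f(x+\epsilon)-f(x)\big)\big(d(f(x+\epsilon))-d(f(x))\big)\ud x
   -2\int_\T f\,d(f)\,\ud x\\
 &\longrightarrow2\int_\T\big(f^2d'(f)-f\,d(f)\big)\ud x=2\int_\T f^2D'(\log f)\,\ud x .
\end{align*}
For $f=e^{y+\beta}$ with $y$ fixed, both limits hold in every $L^q(\Omega)$, with norms
bounded by $Ce^{2y}$. Also $|\Phi|+|\partial_d\Phi|\le CMe^{-M/C}$. So we may pass to the
limit in \eqref{E:QV}, and Lemma~\ref{L:Determine} gives
$\int_\T f^2D'(\log f)\,\ud x=0$ for $\nu$-a.e.\ $f$. The measure $\nu$ has full support, so
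this holds for constant $f$. Hence $D$ equals a constant $c$, that is, $F=F_{U,c}$.

Now apply \eqref{E:Static} with this $c$. Lemma~\ref{L:Determine} gives
$\int_\T\calK[U](\log f)\,\ud x=0$ for $\nu$-a.e.\ $f$, and in the same way $\calK[U]=0$.
Part (1) is proved.

\bigskip\noindent\textbf{Step 4.~}
The soliton $U_a$ satisfies \eqref{E:KdV} with $c=-a^2/6$ and $F=F_a$. By part (1), the
measure $\hat\nu_L=e^{-a^2L/2}\nu_{U_a}$ is invariant on the torus of length $L$. We let
$L\to\infty$.

The function $\sech(ay)$ is an eigenfunction of $\frac12\partial_y^2-U_a$ with eigenvalue
$a^2/2$, and \eqref{E:Diffusion} is the associated Doob transform. This diffusion is
reversible, with stationary density $\frac a2\sech^2(ay)$. This gives \eqref{E:OnePoint} at
$t=0$. Its transition density with respect to the stationary law is
\[
 q_s(y,y')=\tfrac2a\,e^{-a^2s/2}\cosh(ay)\cosh(ay')\,k_s(y,y'),
\]
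where $k_s$ is the heat kernel of $\frac12\partial_y^2-U_a$. By Lemma~\ref{L:Kernel},
$q_s\to1$ locally uniformly as $s\to\infty$. By the Markov property, the restriction of
$\hat\nu_L$ to an arc $[x_1,x_2]$ has density
\begin{equation}\label{E:Arc}
 q_{L-(x_2-x_1)}\big(h(x_2),h(x_1)\big)
\end{equation}
with respect to the restriction of $\pi_a$. The stationary law has exponential tails and
the drift in \eqref{E:Diffusion} is bounded. So $|h(x)|=O(\log|x|)$ a.s.\ by the
Borel--Cantelli lemma, and the equation on $\R$ with initial condition $e^h$ is well
posed~\cite{Shiga}.

Sample $h$ from \eqref{E:Diffusion}. Complete its restriction to $[-L/4,L/4]$ to a loop
$h^L$ by a conditionally independent bridge of the diffusion, of length $L/2$. By
\eqref{E:Arc}, $\hat\nu_L$ is the law of $e^{h^L}$ weighted by
$\omega_L=q_{L/2}(h(L/4),h(-L/4))$, and $\omega_L\to1$ in probability. By reversibility,
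the added piece has the law of the stationary diffusion on an interval of length $L/2$.
Hence $\P(\sup|h^L|\le L)\to1$.

Let $\Phi\ge0$ be a continuous function of $(u(x_1),\dots,u(x_n))$ with compact support in
$(0,\infty)^n$. Write $P^L_t$ and $P_t$ for the semigroups on the torus and on the line.
Lemma~\ref{L:Line} gives $P^L_t\Phi(e^{h^L})\to P_t\Phi(e^h)$ in probability. Therefore
\[
 \pi_a(P_t\Phi)=\lim_{L\to\infty}\E\big[(1\wedge\omega_L)P^L_t\Phi(e^{h^L})\big]
 \le\liminf_{L\to\infty}\hat\nu_L(P_t^L\Phi)=\lim_{L\to\infty}\hat\nu_L(\Phi)=\pi_a(\Phi),
\]
where the last equality uses \eqref{E:Arc}. The solution on $\R$ is strictly positive, by
comparison with the linear equation and~\cite{Mueller}. So the finite-dimensional
distributions of $\pi_aP_t$ and $\pi_a$ are probability measures on $(0,\infty)^n$, and the
first is bounded by the second. They are therefore equal.
\end{proof}

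\section{Two extensions}\label{S:Ext}

We first let the drift depend on time and space. We then use the invariant measure to
describe the long-time behavior on the torus.

\subsection{Time-dependent drifts and the KP-II equation}

\begin{theorem}\label{T:KP}
Let $U(t,x,y)$ be admissible on $[0,T]\times\T\times\R$, and let $c\in\R$. Suppose that $U$
solves the KP-II equation
\begin{equation}\label{E:KP}
 U_t=\big(\tfrac12U-c\big)U_y-\tfrac1{24}U_{yyy}-\tfrac12S_{xx},\qquad S_y=U,
\end{equation}
for some smooth $S$ on $[0,T]\times\T\times\R$. Put $F=c+\frac1{24}-\frac12(U+U_y)$. Then
the equation
\[
 \frac{\partial u}{\partial t}=\tfrac12\frac{\partial^2u}{\partial x^2}+uF(t,x,\log u)+u\dot W
\]
satisfies $\nu_{U(0)}P_{0,t}=\nu_{U(t)}$ for all $t\le T$.
\end{theorem}

\begin{proof}
Equation \eqref{E:KP} reads $U_t=\calK[U]$. For $\Phi\in\calD$, differentiation under the
integral sign and \eqref{E:Static} give
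\[
 \frac{\ud}{\ud t}\nu_{U(t)}(\Phi)=-\nu_{U(t)}\Big(\Phi\int_\T U_t(t,x,\log f(x))\,\ud x\Big)
 =\nu_{U(t)}(\calL_t\Phi).
\]
Now apply Proposition~\ref{P:Forward}.
\end{proof}

In particular, every admissible solution of KdV is allowed, including all multi-soliton
solutions.

\subsection{Exact long-time behavior on the torus}

Write $m_t=\log M(u(t))$. Part (2) of the next theorem is an exact form of the classical
rule that a mean residence time equals population divided by flux.

\begin{theorem}\label{T:Extinction}
Consider \eqref{E:SHEF} on $\T$ with $F=F_a$, and put $v=\frac{a^2}6+\frac1{2L}$.

\noindent(1) For every initial condition $f\in\calC$, we have $m_t/t\to-v$ a.s.

\noindent(2) If $\Phi$ is bounded and measurable and vanishes when $|\log M|$ is large, then
\[
 \lim_{M(f)\to\infty}\E_f\int_0^\infty\Phi(u(t))\,\ud t=\frac{\sqrt{2\pi L}}v\,\nu_{U_a}(\Phi).
\]

\noindent(3) Let $\mathcal T(R)$ be this limit for $\Phi=\mathbf 1\{|\log M|\le R\}$. Then
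\[
 \mathcal T(R)=\frac{2R}v+\frac{\sqrt{2\pi L}}v\,e^{a^2L/2}\erf\big(a\sqrt{L/2}\big)+o(1)
 \qquad\text{as }R\to\infty .
\]
\end{theorem}

The first term in (3) is the time needed to cross the interval $[-R,R]$ at speed $v$. The
second is the delay \eqref{E:Delay}.

\begin{proof}
Write $\nu=\nu_{U_a}$. A bar refers to the linear equation with the constant
$\bar F=F_a(\pm\infty)=(1-4a^2)/24$. It satisfies \eqref{E:KdV} with $U=0$ and $c=-a^2/6$.

\bigskip\noindent\textbf{Step 1.~}
We compare the two equations. The relative entropy of their laws on $[0,T]$ equals
$\frac12\E_f\int_0^T\!\int_\T(F_a(\log u)-\bar F)^2$. By \eqref{E:Compare},
\[
 |\log u(t,x)-\log M(f)|\le Ct+\sup_{x',x''}|\log\calZ_t(x',x'')|,
\]
and the right side does not depend on $f$. By dominated convergence and Pinsker's
inequality, for each $T$,
\begin{equation}\label{E:Close}
 \|\P_f-\bar\P_f\|_{\mathrm{TV}\text{ on }[0,T]}\to0\qquad\text{uniformly as }|\log M(f)|\to\infty .
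\end{equation}

Next, $\int_\R(\exp(-e^{y+s})-\exp(-e^y))\,\ud y=-s$. So \eqref{E:Flux} and
\eqref{E:FreeFlux} give
\begin{equation}\label{E:Speed}
 \bar\E_{e^\beta}[m_t-m_0]=-vt,
\end{equation}
where the expectation includes the bridge $\beta$. Let $\Lambda=\sup\calZ_1/\inf\calZ_1$.
For any $f$ and $\tilde f$, the ratio of $\calZ_tf/M(f)$ to $\calZ_t\tilde f/M(\tilde f)$
lies in $[\Lambda^{-1},\Lambda]$ at time $t=1$, and hence at all later times. With
$C_0=\E\log\Lambda<\infty$, it follows that
\begin{equation}\label{E:Drift}
 \big|\bar\E_f[m_t-m_0]+vt\big|\le C_0\qquad\text{for all $f\in\calC$ and $t\ge1$.}
\end{equation}

\bigskip\noindent\textbf{Step 2.~}
We prove transience and part (1). Fix $T\ge1$ with $vT\ge C_0+2$. By \eqref{E:Mass},
\eqref{E:Close} and \eqref{E:Drift}, there are $K_0$ and $\theta>0$ such that
\[
 \E_f[m_T-m_0]\le-1\quad\text{and}\quad\E_fe^{\theta(m_T-m_0)}\le1
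 \qquad\text{whenever }|m_0|\ge K_0 .
\]
Let $K\ge K_0$. The sequence $(m_{kT})_{k\ge0}$ then has three properties.
\begin{enumerate}
\item[(a)] From above $K$, it reaches $(-\infty,K]$ almost surely.
\item[(b)] From $m_0<-K$, it ever reaches $[-K,\infty)$ with probability at most
$e^{\theta(m_0+K)}$.
\item[(c)] For each $R$, we have $\inf_f\P_f(m_T\le m_0-R)>0$.
\end{enumerate}
Properties (a) and (b) follow by optional stopping. For (c), subtract a large constant from
$F$. The event then has probability at least $1/2$ for every $f$, by comparison with the
linear equation, and the Girsanov density has bounded second moment.

By (b) and (c), each visit to $[-K,K]$ is the last one with probability bounded below. So
the expected number of visits is at most $C\min(1,e^{\theta m_0})$, and $m_{kT}\to-\infty$
a.s. By \eqref{E:Mass}, \eqref{E:Close} and \eqref{E:Drift}, the conditional mean of
$m_{(k+1)T}-m_{kT}$ is then eventually within $C_0+1$ of $-vT$. The martingale law of large
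numbers, with \eqref{E:Mass} for the intermediate times, gives
$\limsup_t|m_t/t+v|\le(C_0+1)/T$. Letting $T\to\infty$ proves (1).

\bigskip\noindent\textbf{Step 3.~}
For (2) we may assume $\Phi\ge0$. Put $g=\int_0^\infty P_t\Phi\,\ud t$. By \eqref{E:Mass},
if $|m_t|\le K$, then with conditional probability at least $1/2$ the next term of
$(m_{kT})$ lies in $[-K-C,K+C]$. So Step 2 gives
\begin{equation}\label{E:gBound}
 0\le g\le C\min(1,M^\theta).
\end{equation}

We claim that $g$ has a limit $g_\infty$ as $M\to\infty$. Let $M(f)=M(\tilde f)=e^R$, and
use $g=\int_0^tP_s\Phi\,\ud s+P_tg$ with $t>1$ fixed. By \eqref{E:Mass}, the integral tends
to zero as $R\to\infty$. By \eqref{E:Close}, we may replace $P_tg$ with $\bar P_tg$.
Applying \eqref{E:TV} on the time interval $[1,t]$, we obtain
\[
 \limsup_{R\to\infty}\ \sup_{M(f)=M(\tilde f)=e^R}|g(f)-g(\tilde f)|
 \le2C_0\|g\|_\infty\sqrt{L/(t-1)} .
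\]
Since $t$ is arbitrary, the oscillation of $g$ on $\{M=e^R\}$ tends to zero. For large $R$,
a solution that starts above this level hits it a.s., and does so before it meets the
support of $\Phi$. By the strong Markov property, the values of $g$ on $\{M\ge e^R\}$ lie
between its infimum and supremum on $\{M=e^R\}$. This proves the claim.

To identify $g_\infty$, let $\chi_R=\mathbf 1\{\log M\le R\}$. By \eqref{E:gBound},
$\chi_Rg$ is $\nu$-integrable. Since $g-P_1g=\int_0^1P_s\Phi\,\ud s$ and $\nu$ is
invariant,
\[
 \nu\Big(\chi_R\int_0^1P_s\Phi\,\ud s\Big)
 =\int\E_f\big[\big(\chi_R(u(1))-\chi_R(f)\big)\,g(u(1))\big]\,\nu(\ud f).
\]
As $R\to\infty$, the left side tends to $\nu(\Phi)$. On the right side, substitute
$f=e^{R+y+\beta}$. By \eqref{E:Mass}, the integrand is at most $Ce^{-|\log M(f)-R|}$. The
density of $\nu$ with respect to $\nu_0$ is bounded and tends to one. By \eqref{E:Close}
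and \eqref{E:Speed}, the right side therefore tends to
\[
 g_\infty p_L(0)\int_\R\bar\E_{e^\beta}\big[\mathbf 1\{y+m_1\le0\}-\mathbf 1\{y+m_0\le0\}\big]\ud y
 =g_\infty\,p_L(0)\,v .
\]
This proves (2).

Finally, $\nu_0(|\log M|\le R)=2Rp_L(0)$. The measure $\nu-\nu_0$ is nonnegative because
$U_a\le0$. By Lemma~\ref{L:Kernel}, its total mass is
\[
 \int_\R\big(k_L(y,y)-p_L(0)\big)\ud y=e^{a^2L/2}\erf\big(a\sqrt{L/2}\big).
\]
Part (3) follows by monotone convergence.
\end{proof}

For the periodic potentials the drift is nonlinear at every height. The Lyapunov exponent
is then given by the heat kernel of the Lam\'e operator $\frac12\partial_y^2-U$.

\begin{proposition}
Let $U$ and $c$ be as in \eqref{E:Cnoidal} with $m<1$, let $\ell$ be the period of $U$, and
let $F=F_{U,c}$. For every initial condition $f\in\calC$, almost surely,
\[
 \lim_{t\to\infty}\frac{\log M(u(t))}t
 =\frac{\ell L\big[(\tfrac12U-c)\rho_2-\tfrac16\rho_4\big]}{\int_0^\ell\rho_0(y)\,\ud y}.
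\]
Here the $\rho_i$ are those of Step 1 in the proof of Theorem~\ref{T:Main}, with $\phi=0$,
and the numerator does not depend on $y$.
\end{proposition}

\begin{proof}
Multiplication by $e^\ell$ maps solutions to solutions. So $\nu_U$ induces a finite
invariant measure on the quotient by this action, of mass $Z=\int_0^\ell\rho_0\,\ud y$. By
Birkhoff's theorem and \eqref{E:Mass}, $m_t/t$ converges a.s.\ under it. By comparison, the
logarithms of any two solutions with the same noise stay a bounded distance apart. The
limit therefore exists for every initial condition, does not depend on it, and is
measurable with respect to the noise after any fixed time. So it is a constant $\gamma$,
equal to the stationary mean of $m_1-m_0$.

Put $\Psi(s)=\sum_{n\in\mathbb Z}[\exp(-e^{s+n\ell})-\exp(-e^{n\ell})]$. Then
$\Psi(s)+s/\ell$ has period $\ell$. Splitting $\nu_U$ into periods and using stationarity,
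we get $\nu_U(P_1e_1-e_1)=Z\,\E[\Psi(m_1)-\Psi(m_0)]=-Z\gamma/\ell$. By \eqref{E:Flux},
$\gamma=\ell j/Z$, which is the stated formula.
\end{proof}

\appendix
\section{Appendix}\label{S:App}

The first lemma is the classical heat kernel of the reflectionless P\"oschl--Teller
potential.

\begin{lemma}\label{L:Kernel}
The heat kernel of $H=\frac12\partial_y^2+a^2\sech^2(ay)$ is
\[
 k_s(y,y')=p_s(y-y')+\frac{A(s,y-y')}{\cosh(ay)\cosh(ay')},\qquad
 A(s,\eta)=\frac a2e^{a^2s/2}\int_{-as}^{as}p_s(\eta+r)\,\ud r .
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
 A_s-\tfrac{a^2}2A-\tfrac12A_{\eta\eta}=a^2p_s(\eta)\cosh(a\eta),\qquad
 A_\eta=-a\,p_s(\eta)\sinh(a\eta).
\]
Hence $\partial_s-H$ maps the second term of $k_s$ to
\[
 \frac{a^2p_s(\eta)\big[\cosh(a\eta)-\tanh(ay)\sinh(a\eta)\big]}{\cosh(ay)\cosh(ay')}
 =a^2\sech^2(ay)\,p_s(\eta),\qquad\eta=y-y' .
\]
It maps the first term to the negative of this. The second term tends to zero uniformly as
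$s\to0$, so $k_s$ is the fundamental solution.
\end{proof}

\begin{lemma}\label{L:Line}
Let $F$ be admissible on $\R$ and $K>0$. Let $u$ solve \eqref{E:SHEF} on $\R$ with
continuous initial condition $0\le u_0(x)\le Ke^{|x|}$. Let $u^L$ solve it on the torus
$[-L/2,L/2]$, with the restriction of the same noise. Assume that $0\le u_0^L\le e^L$ and
that $u_0^L=u_0$ on $[-L/4,L/4]$. Then, for fixed $(t,x)$, we have
$\E(u^L(t,x)-u(t,x))^2\le Ce^{-L/2}$ for large $L$, where $C$ depends only on $F,K,t,x$.
\end{lemma}

\begin{proof}
Extend $u^L$ periodically. On bounded time intervals, the usual moment bounds give
$\E u(t,x)^2\le Ce^{2|x|}$ and $\E u^L(t,x)^2\le Ce^{2L}$. Put
\[
 N(t)=\sup_{x\in\R}e^{-10|x|}\,\E\big(u^L(t,x)-u(t,x)\big)^2 .
\]
The points $|x|\ge L/4$ contribute at most $Ce^{-L/2}$ to this supremum. In particular
$N(0)\le Ce^{-L/2}$.

For $|x|\le L/4$, subtract the two equations \eqref{E:mild}. By periodicity, the initial
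and drift terms for $u^L$ can be written with the kernel $p$ on $\R$. In the stochastic
integrals, replace the periodic kernel by $p$ and discard the region $|x'|>L/2$. This costs
$O(e^{-L})$ in mean square, since only Gaussian tails at distance at least $L/4$ are
involved. We have
\[
 \int p_s(x-x')e^{10|x'|}\ud x'\le Ce^{10|x|},\qquad
 \int p_s(x-x')^2e^{10|x'|}\ud x'\le Cs^{-1/2}e^{10|x|}.
\]
As the coefficients are Lipschitz, it follows that
$N(t)\le Ce^{-L/2}+C\int_0^t(t-s)^{-1/2}N(s)\,\ud s$. Gronwall's lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ} G. Amir, I. Corwin and J. Quastel, \emph{Probability distribution of the free
energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl.
Math. \textbf{64} (2011).

\bibitem{BG} L. Bertini and G. Giacomin, \emph{Stochastic Burgers and KPZ equations from
particle systems}, Comm. Math. Phys. \textbf{183} (1997).

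\bibitem{BD} \'E. Brunet and B. Derrida, \emph{Probability distribution of the free energy
of a directed polymer in a random medium}, Phys. Rev. E \textbf{61} (2000).

\bibitem{CE} L. Chen and N. Eisenberg, \emph{Invariant measures for the nonlinear
stochastic heat equation with no drift term}, J. Theoret. Probab. \textbf{37} (2024).

\bibitem{CHT} L. Chen, J. Huang and W. Tao, \emph{A stochastic heat equation with
non-locally Lipschitz coefficients}, arXiv preprint (July 2025).

\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, \emph{Exact solution of a
1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993).

\bibitem{Dryuma} V. S. Dryuma, \emph{Analytic solution of the two-dimensional
Korteweg--de Vries equation}, JETP Lett. \textbf{19} (1974).

\bibitem{EL} K. D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat
semigroups}, J. Funct. Anal. \textbf{125} (1994).

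\bibitem{Funaki} T. Funaki, \emph{Random motion of strings and related stochastic evolution
equations}, Nagoya Math. J. \textbf{89} (1983).

\bibitem{FQ} T. Funaki and J. Quastel, \emph{KPZ equation, its renormalization and
invariant measures}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3} (2015).

\bibitem{GK} Y. Gu and T. Komorowski, \emph{KPZ on torus: Gaussian fluctuations}, Ann.
Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024).

\bibitem{GQ} Y. Gu and J. Quastel, \emph{Integration by parts and invariant measure for
KPZ}, arXiv preprint (2024).

\bibitem{HKY} B.-S. Han, K. Kim and J. Yi, \emph{On the support of solutions to nonlinear
stochastic heat equations}, arXiv:2407.06827.

\bibitem{HLMP} H. Hinrichsen, R. Livi, D. Mukamel and A. Politi, \emph{First-order phase
transition in a $(1+1)$-dimensional nonequilibrium wetting process}, Phys. Rev. E
\textbf{61} (2000).

\bibitem{KKMS} D. Khoshnevisan, K. Kim, C. Mueller and S.-Y. Shiu, \emph{Phase analysis for
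a family of stochastic reaction-diffusion equations}, Electron. J. Probab. \textbf{28}
(2023).

\bibitem{Kot} P. Kotelenez, \emph{Comparison methods for a class of function valued
stochastic partial differential equations}, Probab. Theory Related Fields \textbf{93}
(1992).

\bibitem{MS} G. Menon and R. Srinivasan, \emph{Kinetic theory and Lax equations for shock
clustering and Burgers turbulence}, J. Stat. Phys. \textbf{140} (2010).

\bibitem{Mueller} C. Mueller, \emph{On the support of solutions to the heat equation with
noise}, Stochastics Stochastics Rep. \textbf{37} (1991).

\bibitem{MN} C. Mueller and D. Nualart, \emph{Regularity of the density for the stochastic
heat equation}, Electron. J. Probab. \textbf{13} (2008).

\bibitem{Mytnik} L. Mytnik, \emph{Weak uniqueness for the heat equation with noise}, Ann.
Probab. \textbf{26} (1998).

\bibitem{QR} J. Quastel and D. Remenik, \emph{KP governs random growth off a 1-dimensional
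substrate}, Forum Math. Pi \textbf{10} (2022).

\bibitem{SZZ} S. Shang, J. Zhai and T. Zhang, \emph{Ergodicity of stochastic
reaction-diffusion equations on unbounded domains driven by space-time white noise},
arXiv:2606.26619.

\bibitem{Shiga} T. Shiga, \emph{Two contrasting properties of solutions for one-dimensional
stochastic partial differential equations}, Canad. J. Math. \textbf{46} (1994).

\bibitem{Walsh} J. B. Walsh, \emph{An introduction to stochastic partial differential
equations}, Lecture Notes in Math. \textbf{1180}, Springer, 1986.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{A scheme for integrating the nonlinear
equations of mathematical physics by the method of the inverse scattering problem. I},
Funct. Anal. Appl. \textbf{8} (1974).

\bibitem{ZTPS} M. G. Zimmermann, R. Toral, O. Piro and M. San Miguel, \emph{Stochastic
spatiotemporal intermittency and noise-induced transition to an absorbing phase}, Phys.
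Rev. Lett. \textbf{85} (2000).

\end{thebibliography}

\end{document}
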